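# A short proof that circle-packed and uniformized mated-CRT maps converge to Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holden and Yu proved that the circle packing and the Riemann uniformization of the mated-CRT map converge to Liouville quantum gravity (LQG) in the plane, the disk and the sphere. We give one short proof of all six statements. A length–area inequality shows that subsequential limits are quasiconformal. Rotating the environment near one point reverses the Beltrami coefficient there and leaves it unchanged near a second point. This forces the coefficient to vanish.

## 1. The theorem

Fix $\gamma\in(0,2)$. Let $Z=(L,R)$ be the mating-of-trees Brownian motion, with correlation $-\cos(\pi\gamma^2/4)$. It encodes a $\gamma$-LQG surface $(S,h)$ and a space-filling $\mathrm{SLE}_{16/\gamma^2}$ curve $\eta$, parametrized by the LQG area $\mu_h$. There are three cases.

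* **Plane.** $Z$ is two-sided, $S=\mathbb C$, $h$ is the circle-average embedding of the $\gamma$-quantum cone, and $\eta(0)=0$.
* **Sphere.** $Z$ is a quadrant excursion of duration 1 from $(0,0)$ to $(0,0)$. Here $S=\hat{\mathbb C}$, $\eta(0)=\eta(1)=\infty$, $\eta(\frac12)=0$ and $\eta(\frac14)=1$.
* **Disk.** $Z$ is a quadrant excursion of duration 1 from $(0,1)$ to $(0,0)$. Here $S=\overline{\mathbb D}$, $\eta(0)=\eta(1)=1$ and $\eta(\frac12)=0$.

The mated-CRT map $G_n$ has a vertex $x\in\frac1n\mathbb Z$ for each time interval $[x-\frac1n,x]$. Consecutive vertices are adjacent. Two other vertices $x<y$ are joined by an $L$-edge if
$$\max\Big(\inf_{[x-1/n,\,x]}L,\ \inf_{[y-1/n,\,y]}L\Big)\le\inf_{[x,\,y-1/n]}L,\tag{1}$$
and by an $R$-edge if the same holds for $R$. Drawing the two kinds of edges as arcs on the two sides of the time axis makes $G_n$ a loopless triangulation. On the sphere, the two edges between the first and last vertices are identified. For a triangulation $T$, let $M(T)$ be the Riemann surface obtained by making every face equilateral.

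A double edge bounds a *lens*; on the sphere we take the side with fewer vertices. The *collapse* $\hat G_n$ is obtained by deleting the inside of every lens and one of its two edges. We keep the boundary edge if there is one, and otherwise the $L$-edge. On the sphere, $\hat G_n$ is defined only if every lens has at least $3n/4$ vertices outside it.

A circle packing $(D_x)$ of $G_n$ is a packing of $\hat G_n$ in which each deleted vertex receives the tangency point of the two ends of its maximal lens. We require the carrier to be $\mathbb C$ in the plane case, and the boundary discs to be internally tangent to $\partial\mathbb D$ in the disk case.

**Theorem 1** (Holden–Yu [HY]). *In the plane case, almost surely $\hat G_n$ has a packing with carrier $\mathbb C$ and $M(G_n)$ is parabolic. In the sphere case, $\hat G_n$ is defined with probability tending to 1.*

*In all three cases there are circle packings $(D_x)$ of $G_n$ and conformal maps $\varphi_n:M(G_n)\to S$ with the following properties. Let $o_n(x)$ be the centre of $D_x$ (or $\infty$ if $\infty\in D_x$), respectively $\varphi_n(x)$. For every compact $K\subset S$, in probability:*

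1. *the largest diameter of a disc, respectively an embedded edge, that meets $K$ tends to $0$;*
2. *$\sup\{d(o_n(x),\eta(x)):\eta(x)\in K\}\to0$;*
3. *$\frac1n\sum_x\delta_{o_n(x)}\to\mu_h$ in the Prokhorov metric (in the plane, after restriction to any fixed ball $B(0,r)$);*
4. *the path through the points $o_n(x)$ converges to $\eta$ uniformly on compact time intervals.*

*The metric is spherical in the sphere case and Euclidean otherwise.*

### Previous work and what is new

Gwynne, Miller and Sheffield [GMS21] proved the analogue for the Tutte embedding. Gurel-Gurevich, Jerison and Nachmias [GJN] showed that the packing has no macroscopic circles.

The only proof of Theorem 1 that I know is the one in [HY]. It rests on a separate homogenization theorem for ergodic scale-free environments [HY′]. Applying that theorem requires the 0-quantum cone, a fourth-power degree bound, and moment bounds for collapsed cells. Four extensions of the He–Schramm convergence theorem [HS96] then transfer the result to the three surfaces.

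The contribution here is a proof that uses none of these ingredients, and no ergodic theorem or invariance principle. It treats both embeddings at once. Its main quantitative input is the 2019 estimate (F3) below, which concerns only the sizes and degrees of SLE cells.

Several ideas are borrowed:

* Homogenization through quasiconformal compactness is due to Ivrii and Marković [IM].
* Germ triviality and rotation covariance are used to identify a quasiconformal limit in [OAI], which treats the uniformization of FK maps. Rotation invariance plays a related role in [HY′].
* Length–area arguments for packings go back to [RS] and [HS96], and the fixed-point index method to [HS93].

The simplification comes from three steps. Lemma 2 bounds dual edges for both embeddings, with no dependence on degrees. Lemma 8 identifies the limit by a single two-point coupling. Proposition 5 is local, so it also handles the changes of topology.

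## 2. Results used

**(F1) Mating of trees** ([DMS, Theorems 1.9, 1.11 and §8.2], [MS19], [AG]; see [GMS21, §1.2 and Proposition 2.2]). The curve $\eta$ is continuous, proper and onto. It pushes Lebesgue measure forward to the atomless measure $\mu_h$. Each segment $\eta(I)$ has nonempty interior, which is visited only during $I$.

We have $\eta(s)=\eta(t)$ exactly when $s$ and $t$ are linked by a finite chain of *chords*. A chord is a pair $a<b$ with $L_a=L_b=\inf_{[a,b]}L$, or the same for $R$.

The *cells* $H_x=\eta([x-\frac1n,x])$ of adjacent vertices intersect. The $L$-edges and $R$-edges correspond to shared left and right boundary arcs of cells. The map $G_n$ can be drawn as a triangulation of $S$, with each face within distance $1/n$ of the union of its three cells.

This drawing is the usual a priori embedding, and it fixes our orientation convention. The slack $1/n$ lets edges be pushed apart at pinch points of cells. Formally, the mating is a cell-like quotient of the surface carrying the arc diagram, and by Moore's theorem the quotient map is a uniform limit of homeomorphisms [Dav, §25].

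**(F2) Structure of the plane model** ([DMS, §4], [MS17], [GMS19, §2.1]).

* The field $h$ is a zero-boundary Gaussian free field (GFF) on $\mathbb D$ plus an independent distribution that is smooth in $\mathbb D\setminus\{0\}$.
* The unparametrized curve $\bar\eta$ is independent of $h$, and its law is invariant under rotations and translations. A fixed point $z$ is a.s. hit only once, at a time $\tau_z$.
* The curve $\bar\eta$ is generated by a whole-plane GFF $h^{\rm IG}$, defined modulo multiples of a constant. Let $\bar\eta_{z,s}$ be its segment from the last visit to $\partial B(z,s)$ before $\tau_z$ to the first visit after $\tau_z$. This segment is determined by $h^{\rm IG}|_{B(z,2s)}$.
* There are random radii $R_b\uparrow\infty$ such that $R_b^{-1}\eta(b\,\cdot)$, with the correspondingly rescaled field, is again a copy of the plane model.

**(F3) Cell estimate** ([GMS19, Proposition 2.10 and Lemma 3.1], applied to a constant function). In the plane model there is a constant $A_0$ such that, for each open square $Q\subset B(0,\frac12)$, with probability tending to 1,
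$$\sum_{x:\,H_x\subset Q}\deg(x)\,d_x^2\le A_0\,\mathrm{Leb}(Q).$$
Here $d_x$ is the Euclidean diameter of $H_x$. Also, $G_n$ is a.s. recurrent [GMS19, Theorem 1.4].

**(F4) Absolute continuity** ([AG, Lemma 2.17 and proof of Theorem 1.1], [MS19, Theorems 1.1 and 3.1]). Let $I\subset(0,1)$ be a compact interval. In the disk and sphere models, the law of the increments of $Z$ on $I$ is absolutely continuous with respect to their law in the plane model. In all three models, these increments determine the curve-decorated quantum surface $(\eta(I),h,\eta|_I)$ by the same measurable function.

Besides the uniformization and circle packing theorems and textbook analysis, we use four classical facts.

* A recurrent simple triangulation of the plane has a packing with carrier $\mathbb C$ [HS95, Theorem 1.1].
* *Circle index lemma* [HS93, Lemma 2.2]. If $g$ is an orientation-preserving homeomorphism between two circles and has no fixed point, then $g(x)-x$ has nonnegative winding number about $0$.
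* *Stoilow factorization* [AIM, §5.5]. A nonconstant continuous $W^{1,2}_{\rm loc}$ map with $\|Df\|^2\le\Lambda J_f$ a.e. is a holomorphic function of a $\Lambda$-quasiconformal map.
* The exit time of planar Brownian motion from a wedge of angle $\theta$ has finite moments of every order below $\pi/(2\theta)$ [Sp].

## 3. Deterministic part

From now on, diam and area refer to the chordal metric on the unit sphere, while $B(z,r)$ is a Euclidean disc. In the plane and sphere cases, put $S^\circ=\mathbb C$ and call $\infty$ the *root*. In the disk case, put $S^\circ=\mathbb D$ and call $1$ the root.

### 3.1 Embeddings

A *drawn triangulation* is a loopless triangulation $T$, together with an orientation-preserving topological identification of $M(T)$ with $S$ and a point $p_v\in S$ for each vertex $v$.

The dual edge $e^*$ joins the centres of the two faces containing $e$. For a boundary edge, it joins the centre of its face to the midpoint of $e$. The dual edges cut $S$ into closed *tiles* $P_v$.

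An *embedding* of $T$ is an orientation-preserving homeomorphism $f:S\to S$ of one of the following two kinds.

* **Uniformization.** The map $f$ is conformal from $M(T)$ to $S$.
* **Packing.** Take a packing $(D_v)$ of $T$. In the interstice of each face, join an interior point to the three corners. In the disk case there is also an interstice for each boundary edge; join its corner in $\mathbb D$ to its side on $\partial\mathbb D$. These arcs form a copy of the dual graph. We require $f$ to map each dual edge and each tile to its copy. In particular $D_v\subset f(P_v)$.

Both kinds are preserved by composition with Möbius automorphisms of $S$. We always normalize $f$ to fix $0,1,\infty$ in the plane and sphere cases, and $0,-1$ in the disk case.

**Lemma 2.** *There is a universal constant $C$ with the following property. If $f$ is an embedding, $E$ is a finite set of edges, and $N$ is the union of the tiles meeting $\bigcup_{e\in E}e^*$, then*
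$$\sum_{e\in E}\big(\operatorname{diam}f(e^*)\big)^2\le C\operatorname{area}f(N).$$

*Proof for packings.* Each interstice $J$ lies in a round disc $\Delta_J$ bounded by the circle through its three corners. This disc consists of $J$ and, in each of the three adjacent discs, the hyperbolic half-plane over the corresponding side of $J$. To see this, make the three circles congruent by a Möbius map. Hence the discs $\Delta_J$ have disjoint interiors.

For a boundary interstice, the third disc is $\hat{\mathbb C}\setminus\mathbb D$, and half of the area of $\Delta_J$ lies in $S$. So in all cases $(\operatorname{diam}\Delta_J)^2\le C\operatorname{area}(\Delta_J\cap S)$.

For $e\in E$, the arc $f(e^*)$ lies in two touching interstices, and both satisfy $\Delta_J\cap S\subset f(N)$. Each interstice serves at most three edges. Summing proves the claim.

*Proof for uniformizations.* The two faces containing $e$ form an open rhombus $\Omega$, in which $e^*$ is a fixed compact segment. For a boundary edge, first extend $f$ by Schwarz reflection, which doubles the image area.

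The ring $\Omega\setminus e^*$ has a fixed modulus. So some Jordan curve $\sigma\subset\Omega$ surrounding $e^*$ satisfies $(\operatorname{diam}f(\sigma))^2\le C\operatorname{area}f(\Omega)$. If this area is small, then $f(\sigma)$ lies in a small cap. The image of the inside of $\sigma$ has too little area to contain the complement of the cap, so it lies in the cap. Thus
$$(\operatorname{diam}f(e^*))^2\le C\operatorname{area}f(\Omega).$$
This bound is trivial when the area is not small. Sum over $e$; each face is used at most three times. ∎

### 3.2 Compactness

Let $T_n$ be drawn triangulations with embeddings $f_n$. For $u:S\to\mathbb R$, put
$$\mathcal E_n(u)=\sum_{\text{edges }vw\text{ of }T_n}(u(p_v)-u(p_w))^2.$$
Let $\mathrm{St}(v)$ be the union of the closed faces at $v$. We consider three hypotheses.

* **(M)** For each compact $K\subset S$, the largest diameter of a set $\mathrm{St}(v)\cup\{p_v\}$ that meets $K$ tends to $0$.
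* **(E)** There is $A$ such that $\limsup_n\mathcal E_n(u)\le A\int|\nabla u|^2$ for all $u\in C^1_c(S^\circ)$.
* **(B)** (Disk case only.) For each $p\in\partial\mathbb D\setminus\{1\}$ and $\varepsilon>0$, there is a continuous $u:S\to[0,1]$, supported in $B(p,\frac14)$ and equal to 1 near $p$, with $\limsup_n\mathcal E_n(u)\le\varepsilon$.

**Lemma 3.** *Assume (M). Let $W=S\cap B(z,r)$ with $r\le\frac14$. Let $u:S\to[0,1]$ be continuous, compactly supported in $W$, and equal to 1 near a compact connected set $F$. Then, for large $n$,*
$$(\operatorname{diam}f_n(F))^2\le C\,\mathcal E_n(u)\operatorname{area}f_n(W).$$

*Proof.* For $t\in(0,1)$, let $E_t$ be the set of edges $vw$ with $u(p_v)>t\ge u(p_w)$. Their duals form the boundary in $S$ of $\bigcup_{u(p_v)>t}P_v$. By (M), for large $n$ this boundary separates $F$ from the connected set $S\setminus W$, and all tiles meeting it lie in $W$. Since $S$ is simply connected, a single component $\sigma_t$ of the boundary separates these two sets.

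By Cauchy–Schwarz and Lemma 2,
$$\int_0^1\sum_{e\in E_t}\operatorname{diam}f_n(e^*)\,dt=\sum_{e=vw}|u(p_v)-u(p_w)|\operatorname{diam}f_n(e^*)\le\ell,$$
where $\ell^2=C\,\mathcal E_n(u)\operatorname{area}f_n(W)$. So some $f_n(\sigma_t)$ lies in a cap $\Delta$ of chordal radius $\ell$.

Since $S\setminus\Delta$ is connected, $\Delta$ contains $f_n(F)$ or $f_n(S\setminus W)$. The normalization gives $\operatorname{diam}f_n(S\setminus W)\ge\sqrt2$. If $\ell<\frac12$, it follows that $f_n(F)\subset\Delta$. If $\ell\ge\frac12$, the claim is trivial. ∎

**Proposition 4.** *Assume (M), (E) and, in the disk case, (B). Every subsequence of $(f_n)$ has a further subsequence converging locally uniformly on $S^\circ$ to an injective $\Lambda$-quasiconformal map $f:S^\circ\to S^\circ$, where $\Lambda$ depends only on $A$. If $f$ is conformal, then $f$ is the identity and the convergence is uniform on $S$.*

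*Proof.* A point of $S^\circ$ has cutoff functions of arbitrarily small Dirichlet integral. So Lemma 3, with (E) and (B), makes $(f_n)$ equicontinuous away from the root. Pass to a subsequence along which $f_n\to f$ locally uniformly there, and along which the measures $\operatorname{area}f_n(\cdot)$ converge vaguely to a finite measure $m$. By the normalization, $f$ is nonconstant.

Apply Lemma 3 and (E) to translates and dilates of one bump function. For $r\le\frac18$ and $\overline B(z,2r)\subset S^\circ$, we get
$$\big(\operatorname{diam}f(\overline B(z,r))\big)^2\le CA\min\Big\{m\big(\overline B(z,2r)\big),\ \operatorname{area}f\big(\overline B(z,2r)\big)\Big\}.\tag2$$

Work locally, and rotate the target sphere so that $|f|\le1$. The first bound in (2) and Fubini's theorem give
$$\int|f(z+w)-f(z)|^2\,dz=O(|w|^2),$$
so $f\in W^{1,2}_{\rm loc}$. The same bound shows that $f$ has a finite pointwise Lipschitz constant a.e. By Stepanov's theorem, $f$ is differentiable a.e.

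At a point of differentiability, the second bound in (2) gives $\|Df\|^2\le\Lambda|J_f|$. Moreover $J_f\ge0$, since otherwise $f$, and hence $f_n$, would have degree $-1$ on a small disc.

By Stoilow factorization, $f$ is open and discrete, with positive local degree. So for large $n$, each value $f(z)$ is taken by $f_n$ at a point close to $z$. The maps $f_n$ are injective and preserve $S^\circ$. Hence $f$ is injective and maps into $S^\circ$.

Now suppose that $f$ is conformal. If $S^\circ=\mathbb C$, then $f$ is affine and fixes $0$ and $1$, so it is the identity. In the disk case, $|f|=1$ on $\partial\mathbb D\setminus\{1\}$, so reflection extends $f$ to $\hat{\mathbb C}\setminus\{1\}$. The extension is open and is injective off the unit circle, so it is injective. It is therefore a Möbius automorphism of $\mathbb D$ fixing $0$ and $-1$, that is, the identity.

Finally, let $\sigma$ be a small circle or crosscut around the root. Then $f_n$ maps the small side of $\sigma$ to the side of $f_n(\sigma)$ that does not contain $0$. For large $n$ this side is close to the root. So the convergence is uniform on $S$. ∎

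### 3.3 The limiting conformal structure is local

Let $T_n$ and $T_n'$ be drawn in $S$ and $S'$. Let $\psi:U\to U'$ be a conformal bijection between open subsets of $S^\circ$ and $(S')^\circ$. We say that $\psi$ *matches* the two sequences if the following holds for each compact $K\subset U$ and all large $n$. There is an orientation-preserving isomorphism $v\mapsto v'$, from a subcomplex of $T_n$ covering $K$ to a subcomplex of $T'_n$ covering $\psi(K)$, such that $p_{v'}=\psi(p_v)$.

**Proposition 5.** *Suppose that both sequences satisfy (M) and are matched by $\psi$. Let $f_n,f_n'$ be embeddings of the same kind, converging locally uniformly to injective quasiconformal maps $f,f'$ with values in $\mathbb C$. Then $g=f'\circ\psi\circ f^{-1}$ is conformal on $f(U)$.*

*Proof.* We work near a point of $f(U)$. Call the images of faces *pieces* in the uniformization case. In the packing case, the pieces are the discs and the interstices. The isomorphism pairs the pieces of the two embeddings.

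By (M), the pieces and their partners shrink uniformly. Moreover, any maps $g_n$ that send each piece onto its partner converge locally uniformly to $g$.

For uniformizations, the isomorphism is an isometry of equilateral surfaces. So $g_n$ can be taken holomorphic, and then $g$ is holomorphic.

For packings, define $g_n$ on each interstice as the Möbius map onto its partner that respects the corners. This gives an orientation-preserving homeomorphism on each circle, which we extend radially to its disc.

Suppose that $g$ is differentiable at $y$, with $\lambda:=\partial g(y)\ne0$ and $\bar\partial g(y)\ne0$. Put $c_0=g(y)-\lambda y$. Then
$$g(x)-\lambda x-c_0=\bar\partial g(y)\,\overline{(x-y)}+o(|x-y|).$$
This has winding number $-1$ on the boundary of a small disc $B$ centred at $y$. Hence, for large $n$ and $c$ near $c_0$, the function
$$\Phi(x)=g_n(x)-\lambda x-c$$
has winding number $-1$ on $\partial B$ and has no zero on any piece meeting $\partial B$.

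Choose $c$ so that $\Phi$ has no zero on any circle of the packing that meets $B$. This excludes only finitely many analytic arcs of values. By additivity of degree, the winding numbers of $\Phi$ around the pieces inside $B$ sum to $-1$.

But each of these winding numbers is nonnegative. On an interstice, $\Phi$ is holomorphic. On a disc, apply the circle index lemma to the map $\lambda x+c\mapsto g_n(x)$. This is a contradiction.

Since $g$ is quasiconformal, it is differentiable with $\partial g\neq0$ a.e. Therefore $\bar\partial g=0$ a.e., and $g$ is conformal. ∎

## 4. The hypotheses hold for mated-CRT maps

Draw $G_n$ as in (F1), draw $\hat G_n$ as a subgraph, and put $p_x=\eta(x)$. Drawings and embeddings are chosen measurably, by the measurable selection theorem. The choices will not matter.

**Lemma 6.**

1. *The assertions in the first paragraph of Theorem 1 hold.*
2. *In all three cases, (M) holds in probability for $G_n$ and $\hat G_n$.*
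3. *In the plane case, every subsequence has a further subsequence along which (E) holds a.s. for $G_n$ and $\hat G_n$, with $A=2A_0$.*

*Proof.* For $G_n$, (M) follows from (F1), since $\eta$ is continuous and proper. A face of $\hat G_n$ is a face of $G_n$ together with at most three lenses. So for (M) it remains to show that lenses are small.

*Lenses in the disk and sphere.* Every double edge is a Jordan curve of diameter $o(1)$, so one of its sides has diameter $o(1)$. In the disk this side is the lens. On the sphere it contains $o(n)$ vertices, because $\mu_h$ has no atoms. So it is again the lens, and $\hat G_n$ is defined for large $n$.

*Lenses in the plane.* Fix $q\in(1,4/\gamma^2)$. We claim that two vertices $m+1$ steps apart are doubly joined with probability $O(m^{-1-q})$.

By scaling, take $n=1$ and the vertices $0$ and $m+1$. Let $\xi$ be the largest oscillation of $L$ or $R$ on $[-1,0]$ or $[m,m+1]$. It has all moments and is independent of the increments on $[0,m]$. By (1), a double edge forces
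$$Z_t-Z_0,\ \ Z_{m-t}-Z_m\in[-\xi,\infty)^2\quad(0\le t\le m/3),\qquad Z_m-Z_0\in[-\xi,\xi]^2.$$
The linear map that makes $Z$ standard sends the quadrant to a wedge of angle $\pi\gamma^2/4$. So, given $\xi$, the first two events are independent and each has probability at most $C(\xi^2/m)^{q/2}$. Given also the increments on the outer thirds of $[0,m]$, the last event has probability at most $C\xi^2/m$. This proves the claim.

Consider double edges $x<y$ for which $[x-\frac1n,y]$ meets $[-a,a]$. Their expected number is at most $C\sum_{m\geq1}(m+an)m^{-1-q}<\infty$. So every lens lies in a maximal one, and $\hat G_n$ is a simple triangulation of the plane.

The terms with $m\ge\delta n$ contribute $O(n^{1-q})\to0$. The lens of $x<y$ lies within $1/n$ of $\eta([x-\frac1n,y])$. Hence the lenses meeting a compact set shrink in probability.

*Parabolicity.* The graph $G_n$ is recurrent, so its subgraph $\hat G_n$ is recurrent and has a packing with carrier $\mathbb C$. Recurrence also gives finitely supported functions on $G_n$ that equal 1 on a fixed face and have arbitrarily small energy. Their piecewise affine extensions to $M(G_n)$ have comparably small Dirichlet integrals. So $M(G_n)$ is parabolic.

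*Energy.* Let $\nu_n=\sum_x\deg(x)\,d_x^2\,\delta_{\eta(x)}$. Apply (F3) to all rational squares in all the rescaled models of (F2) with $b\in\mathbb N$. By Borel–Cantelli along a suitable subsequence, a.s. the measures $\nu_n$ are locally bounded and every vague limit is at most $A_0\,\mathrm{Leb}$.

Adjacent vertices satisfy $|\eta(x)-\eta(y)|^2\le2d_x^2+2d_y^2$. Hence, for $u\in C_c^1(\mathbb C)$,
$$\limsup_n\mathcal E_n(u)\le2\limsup_n\int|\nabla u|^2\,d\nu_n\le2A_0\int|\nabla u|^2.$$
Passing to the subgraph $\hat G_n$ only decreases the energy. ∎

**Lemma 7.** *Let $G_n,G_n'$ be mated-CRT maps with curves $\eta,\eta'$, which may depend on $n$. Assume that the maps and their collapses satisfy (M). Let $\psi:U\to U'$ be a conformal bijection. Suppose that for all large $n$ there are $k\in\frac1n\mathbb Z$ and an interval $I\supset\eta^{-1}(U)$ such that:*

* *$(\eta')^{-1}(U')=\eta^{-1}(U)+k$, and $\eta'(t+k)=\psi(\eta(t))$ for $t\in\eta^{-1}(U)$;*
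* *the shift by $k$ identifies the $L$-edges and $R$-edges between vertices whose intervals lie in $I$ with those between vertices whose intervals lie in $I+k$.*

*Then $\psi$ matches $G_n$ with $G'_n$, and $\hat G_n$ with $\hat G_n'$.*

*Proof.* The shift identifies the arc diagrams over $I$ and $I+k$, faces included. By (M), all faces near a compact $K\subset U$, or near $\psi(K)$, belong to these diagrams for large $n$. This matches the uncollapsed maps.

The lenses near $K$ or $\psi(K)$ are small, so they consist of such faces and correspond under the shift. Hence collapsing commutes with the shift there. ∎

From now on, $f_n$ is either a uniformization of $G_n$ or a packing embedding of $\hat G_n$. We will prove that
$$f_n\to\mathrm{id}\quad\text{uniformly on $S$ in the chordal metric, in probability.}\tag3$$

## 5. The plane

Fix distinct $z,w\in\mathbb D\setminus\{0\}$, and let $\rho$ be the rotation by $\pi/2$ about $z$. For small $s$, put
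$$X_z=\big(\bar\eta_{z,s},\,h|_{B(z,2s)}\big),\qquad\theta_z=n\tau_z\bmod1,$$
and likewise at $w$. The pair $(X_z,\theta_z)$ determines the parametrization of $\bar\eta_{z,s}$ up to a time shift in $\frac1n\mathbb Z$. So it determines how that segment is cut into cells.

**Lemma 8.** *The total variation distance between the laws of*
$$(X_z,\theta_z,X_w,\theta_w)\qquad\text{and}\qquad(\rho X_z,\theta_z,X_w,\theta_w)$$
*tends to $0$ as $n\to\infty$ and then $s\to0$.*

*Proof. The phases.* The times $0,\tau_z,\tau_w$ cut out two consecutive segments of $\bar\eta$. Let $m_1,m_2$ be their $\mu_h$-masses. Given $\bar\eta$, the pair $(\tau_z,\tau_w)$ is an invertible linear function of $(m_1,m_2)$.

For small $s$, each of the two segments passes through the open set $\mathbb D\setminus(\{0\}\cup\overline B(z,2s)\cup\overline B(w,2s))$. By (F1), it therefore contains a disc in this set that the other segment misses. Choose smooth functions $\phi_1,\phi_2\ge0$ of unit Dirichlet norm, supported in these two discs.

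Given $\bar\eta$, we can write $h=h^\perp+\xi_1\phi_1+\xi_2\phi_2$, where $\xi_1,\xi_2$ are independent standard Gaussians, independent of $h^\perp$. Then
$$m_i=\int_{i\text{-th segment}}e^{\gamma\xi_i\phi_i}\,d\mu_{h^\perp}$$
is a smooth function of $\xi_i$ with positive derivative. So $(\tau_z,\tau_w)$ has a conditional density given $(\bar\eta,h^\perp)$, and these data determine $(X_z,X_w)$.

If $Y\in\mathbb R^2$ has a density, then $nY\bmod\mathbb Z^2$ tends to the uniform law in total variation. For continuous compactly supported densities this is the convergence of Riemann sums, and the general case follows by $L^1$ approximation. Thus, as $n\to\infty$, the phases become uniform and independent of $(X_z,X_w)$ in total variation.

*The germs.* It remains to compare $(X_z,X_w)$ with $(\rho X_z,X_w)$. Fix disjoint closed discs in $\mathbb D\setminus\{0\}$ centred at $z$ and $w$. Inside them, $h$ is a pair of independent zero-boundary GFFs plus an independent smooth function $\mathfrak g$.

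Multiply $\mathfrak g$ by logarithmic cutoffs that equal 1 within distance $2s$ of $\{z,w\}$ and vanish beyond distance $\sqrt s$. The product has Dirichlet norm tending to $0$ as $s\to0$. By the Cameron–Martin theorem, removing $\mathfrak g$ changes the law of $(h|_{B(z,2s)},h|_{B(w,2s)})$ by $o(1)$ in total variation. After its removal, the two fields are independent and the first is $\rho$-invariant in law.

The same argument applies to a representative of $h^{\rm IG}$. By (F2), the law of $(\bar\eta_{z,s},\bar\eta_{w,s})$ is therefore within $o(1)$ of a product measure, and hence within $o(1)$ of the product of its marginals. Its first marginal is $\rho$-invariant. Since $h$ and $\bar\eta$ are independent, the lemma follows. ∎

**Proof of (3) in the plane.** By Lemma 6 and Proposition 4, $f_n$ approaches, in probability, the compact set of $\Lambda$-quasiconformal maps of $\mathbb C$ fixing $0$ and $1$. Let $f$ be a subsequential limit in law, and let $\beta=\bar\partial f/\partial f$ be its Beltrami coefficient. Write $\beta_r(z)$ for the average of $\beta$ over $B(z,r)$.

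Fix $z,w$ as above and $\varepsilon>0$. By Lemma 8 we can choose $s$ so that, for each large $n$, two copies of the model can be coupled with
$$(X_z',\theta_z',X_w',\theta_w')=(\rho X_z,\theta_z,X_w,\theta_w)$$
with probability at least $1-\varepsilon$. The points $z$ and $w$ are hit only once. So for all small $r$, the segments $\bar\eta_{z,s}$ and $\bar\eta_{w,s}$ cover $B(z,r)$ and $B(w,r)$ with probability at least $1-\varepsilon$. Let $\Omega_n$ be the intersection of these two events.

On $\Omega_n$, the two conditions of Lemma 7 hold on $B(z,r)$, with $\psi=\rho$ and $k=\tau_z'-\tau_z\in\frac1n\mathbb Z$. Indeed, the cells of the two segments are rotations of each other. The conditions likewise hold on $B(w,r)$ with $\psi=\mathrm{id}$.

Pass to a subsequence and use Skorokhod's representation theorem. We may then assume that $(f_n,f'_n,1_{\Omega_n})\to(f,f',1_\Omega)$ a.s., and that (M) holds a.s. for both copies. Here $f'$ has the law of $f$, and $\mathbb P(\Omega)\ge1-2\varepsilon$.

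On $\Omega$, Proposition 5 shows that $f$ has the same Beltrami coefficient as $f'\circ\rho$ on $B(z,r)$, and the same as $f'$ on $B(w,r)$. Precomposition with a quarter turn multiplies a Beltrami coefficient by $-1$. So, writing $\beta'$ for the coefficient of $f'$,
$$\beta_r'(z)=-\beta_r(z),\qquad\beta'_r(w)=\beta_r(w)\qquad\text{on }\Omega.$$
Since $|\beta|\le1$ and $\beta'$ has the law of $\beta$, we get $\big|\mathbb E[\beta_r(z)\overline{\beta_r(w)}]\big|\le2\varepsilon$. Thus this expectation tends to $0$ as $r\to0$, for all distinct $z,w\in\mathbb D\setminus\{0\}$.

By Lebesgue differentiation and dominated convergence, every disc $B\subset\mathbb D$ satisfies
$$\mathbb E\Big|\int_B\beta\Big|^2=\lim_{r\to0}\int_B\int_B\mathbb E\big[\beta_r(z)\overline{\beta_r(w)}\big]\,dz\,dw=0.$$
So $f$ is a.s. conformal on $\mathbb D$.

To cover the rest of the plane, fix $b\in\mathbb N$. In the rescaled model of (F2), the map with index $bn$ is $G_n$, and $f_n(R_b\,\cdot)/f_n(R_b)$ is a normalized embedding of it. The argument above used no property of the drawing except (M), so it applies to this model. Taking a joint subsequential limit of $(f_n,R_b)$ gives
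$$\mathbb P[f\text{ is conformal on }B(0,a)]\ge\mathbb P[R_b\ge a]\xrightarrow[b\to\infty]{}1.$$
Hence $f=\mathrm{id}$ a.s., so $f_n\to\mathrm{id}$ locally uniformly in probability. The last assertion of Proposition 4, applied along a.s. convergent subsequences, gives (3). ∎

## 6. The sphere and the disk

For $j\ge3$, let $I_j=[1/j,1-1/j]$. Sample a configuration $(\eta^j,G_n^j,f_n^j)$ from the plane model, conditioned to have the same increments on $I_j$ as our $Z$. By (F4), its unconditional law is absolutely continuous with respect to the plane model. So Lemma 6 and (3) apply to it.

Given any subsequence, pass to a further one along which the following hold a.s.:

* all the maps and their collapses satisfy (M);
* for every $j$, the maps $G_n^j$ satisfy (E), and $f_n^j\to\mathrm{id}$.

Fix such an outcome. The rest of the argument is deterministic.

**Matching.** Let $V$ be $S$ minus a small closed cap around the root. Take $j$ so large that $\eta^{-1}(\overline V)\subset I_j$, and define $\psi:\overline V\to\mathbb C$ by
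$$\psi(\eta(t))=\eta^j(t).$$
Two times with the same image in $\overline V$ are linked by chords within $I_j$, and the two models share these chords. So $\psi$ is well defined, and it is continuous by compactness.

By (F4), $\psi$ is conformal and injective on $U=V\cap S^\circ$, and Lemma 7 applies with $k=0$. Write $\mathcal E^j_n$ for the energy on $G_n^j$.

**Hypothesis (E).** Given $u\in C_c^1(S^\circ)$, choose $V$ containing its support. For large $n$, every edge contributing to $\mathcal E_n(u)$ has both cells in $U$, so it is also an edge of $G_n^j$. Hence $\mathcal E_n(u)\le\mathcal E_n^j(u\circ\psi^{-1})$. Conformal invariance of the Dirichlet integral gives (E).

**Hypothesis (B).** Given $p\in\partial\mathbb D\setminus\{1\}$, choose $V\ni p$. The closed set $\psi^{-1}(\psi(p))$ has at most one point in $U$. By Schwarz reflection, it contains no arc of $V\cap\partial\mathbb D$. So there is a small $s<\frac14$ for which it misses the crosscut $\sigma=\overline{\mathbb D}\cap\partial B(p,s)$.

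Choose $\chi\in C^1_c(\mathbb C;[0,1])$ equal to 1 near $\psi(p)$, vanishing near $\psi(\sigma)$, and with $A\int|\nabla\chi|^2\le\varepsilon$. Let $u=\chi\circ\psi$ on $S\cap B(p,s)$, and $u=0$ elsewhere. As before, $\mathcal E_n(u)\le\mathcal E_n^j(\chi)$ for large $n$. This gives (B).

**Conclusion.** By Proposition 4, subsequential limits $f$ of $f_n$ exist and are quasiconformal. Since $f_n^j\to\mathrm{id}$, Proposition 5 shows that $\psi\circ f^{-1}$ is conformal on $f(U)$. The sets $U$ exhaust $S^\circ$, so $f$ is conformal. By Proposition 4 again, $f=\mathrm{id}$ and the convergence is uniform. This proves (3). ∎

## 7. Proof of Theorem 1

The first paragraph of the theorem is Lemma 6(1). Take the packings and conformal maps underlying the embeddings $f_n$. By (3), both $f_n$ and $f_n^{-1}$ tend uniformly to the identity in probability.

An embedded edge at $x$ lies in $f_n(\mathrm{St}(x))$. The disc of a surviving vertex $v$ lies in $f_n(P_v)$. A deleted vertex is drawn inside a lens at some surviving vertex $v$, and its degenerate disc lies in $D_v$. So (M) gives assertion 1. It also gives $d(o_n(x),\eta(x))\to0$ uniformly over all $x$ for which either point lies in $K$. This proves assertions 2 and 4.

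Finally, $\frac1n\sum_x\delta_{o_n(x)}$ and $\mu_h$ are the images of Lebesgue measure under $t\mapsto o_n(\lceil nt\rceil/n)$ and $t\mapsto\eta(t)$. So assertion 3 follows as well; in the plane we use that $\mu_h(\partial B(0,r))=0$ a.s. ∎
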